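\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\head}[1]{\goodbreak\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent\ignorespaces}
\newcommand{\pp}{\par\bigskip\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Invariant theory in tensor categories of arbitrary growth}

\bigskip
\pp
Let $k$ be an algebraically closed field of characteristic zero. By a tensor category we mean an essentially small $k$-linear abelian rigid symmetric monoidal category $T$ with $\mathrm{End}(1)=k$, whose objects have finite length. Call an object $X$ {\it algebraic} if the length of $X^{\otimes r}$ grows at most exponentially in $r$. By [D], prop.~0.5 this holds if and only if some Schur functor annihilates $X$, and the algebraic objects are stable under subquotients, extensions, duals and tensor products. So every object $Y$ has a largest algebraic subobject $Y_{alg}$. For graded objects we form it degree by degree. The algebraic objects are understood through the work of Deligne and Weissauer.

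\pp
{\bf Theorem 1}. ([D], [W]) {\it A tensor category generated by an algebraic object is a category $Rep_k({\bf G},\varepsilon)$ of representations of an algebraic supergroup. It is semisimple if and only if ${\bf G}$ is reductive, that is, a semidirect product of orthosymplectic groups $Spo(1,2r)$ with an ordinary reductive group.}

\bigskip
Many semisimple tensor categories are not of this kind. There are the interpolation categories of Deligne [D2] and Knop [Kn], the categories attached to oligomorphic groups [HS1], and categories of doubly exponential growth [Sn]. Harman and Snowden pose the general classification problem in [HS2], and relate it to oligomorphic groups for categories generated by an \'etale algebra. To our knowledge no structure theorem has been available without a hypothesis on the growth or on the generators. We prove one here.

\bigskip
A tensor category is encoded by its invariants $\Hom(1,Y_1\otimes\cdots\otimes Y_n)$, with their products and contractions. The vanishing of a Schur functor is a polynomial relation between particular invariants, the coevaluation maps. Deligne's theorem says that such a relation comes from a supergroup. We show that in a semisimple category {\it every} polynomial relation between invariants comes from a supergroup.

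\pp
{\bf Theorem 2}. {\it Let $X$ be any object of a semisimple tensor category. There are algebraic subobjects $P_n\subset \Sym^n(X)$, $n\geq 1$, and a graded subobject $N\subset\Sym(X)$ with $N_{alg}=1$, such that for $P=\bigoplus_n P_n$ multiplication is an isomorphism
$$\Sym(P)\otimes N\ \cong\ \Sym(X)\ .$$
In particular $\Sym(X)_{alg}=\Sym(P)$ is a free commutative algebra.}

\bigskip
Hence the ring $\Hom(1,\Sym X)$ is the union of the invariant rings of reductive supergroups ${\bf G}_n$ acting on $\Sym(P_1\oplus\cdots\oplus P_n)$. It is a polynomial ring for all $X$ if and only if all algebraic objects are trivial, i.e.\ sums of copies of $1$. In multilinear form the theorem says that, relative to its algebraic part, every semisimple tensor category is a category of decorated set partitions (theorem 5). This imposes infinitely many inequalities on the fusion rules. Theorem 2 has the shape of Kostant's separation of variables [Ko]. For classical Lie algebras in Deligne's categories a theorem of this shape is due to Etingof ([E], section 3), who obtains it from finite rank. In general there is no finite rank to start from.

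\bigskip
We deduce theorem 2 from a statement which needs no semisimplicity. It says that the null cone of any object is a complete intersection. Put $\m=\Sym^{>0}(X)$, and let $\n$ be the smallest graded ideal in $\m$ such that $\m/\n$ has no nonzero algebraic subobject.

\pp
{\bf Theorem 3}. {\it Let $X$ be any object of any tensor category over $k$. Then $P=\n/\m\n$ is algebraic in each degree, and $\Sym(X)$ has a multiplicative filtration by graded ideals, finite in each degree, such that as algebras}
$$\gr\Sym(X)\ \cong\ \Sym(P)\otimes\bigl(\Sym(X)/\n\bigr)\ .$$

\bigskip
For the proof we extend scalars to an algebra $K$ over which all objects have enough points. A criterion of Erman, Sam and Snowden [ESS] then shows that the forms with coefficients in $K$ are a polynomial ring. The difficulty is to come back to $T$. If a form decomposes over $K$, its partial derivatives generate a finitely generated ideal. We show by a depth argument over $K\otimes K$ that this ideal descends, and its lowest piece is an algebraic object. The study of decompositions of forms through their partial derivatives goes back to Schmidt [Sc] and to Ananyan and Hochster [AH]. Related descent problems for ordinary groups are treated in [KP]. For compact groups we also give an effective version of the multilinear statement (theorem 4).

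\head{Algebras with enough points}
We replace $T$ by the category of $\mathbf{Z}/2$-graded objects of $T$, with the sign rule. This changes nothing in theorem 3 and provides an odd line $\overline 1$. We work with ind-objects of $T$. The tensor product is exact, a tensor product of nonzero ind-objects is nonzero, and $\Hom(1,-)$ commutes with filtered colimits. An algebra is a commutative algebra in this ind-category. Put
$$\Gamma(Y)=\Hom(1,Y)\oplus\Hom(\overline 1,Y)\ ,$$
a super vector space. Rings and modules are always meant in the super sense. Homogeneous elements are homogeneous for the parity and for all gradings present.

\bigskip
For an algebra $K$ put $\omega(Y)=\Gamma(K\otimes Y)$. We call $K$ {\it large} if
\begin{itemize}
\item[(K1)] $\omega$ is exact on $T$;
\item[(K2)] for algebraic $W$ the $K$-module $K\otimes W$ is isomorphic to some $K\otimes k^{p|q}$;
\item[(K3)] $F=\Gamma(K)$ is a purely even field;
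\item[(K4)] for $Y,Z\in T$ and $0\neq f\in\omega(Y\otimes Z)$ there is a $\xi\in\omega(Y^*)$ whose contraction $\langle\xi,f\rangle\in\omega(Z)$ is nonzero.
\end{itemize}

\noindent
{\bf Lemma 1}. {\it Large algebras exist.}

\pp
{\it Proof}. Every algebraic object becomes isomorphic to some $k^{p|q}$ over a nonzero algebra ([D], prop.~2.9), and every short exact sequence splits over a nonzero algebra ([D1], 7.14). The tensor product of these algebras is nonzero. Every nonzero algebra over it satisfies (K1) and (K2).

Call a nonzero algebra simple if it has no nonzero proper ideal. By Zorn's lemma every nonzero algebra has a simple quotient. Homomorphisms between simple algebras are injective, and the union of a chain of simple algebras is simple. In a simple algebra multiplication by a nonzero homogeneous element of $\Gamma(K)$ is bijective. Odd elements have square zero, so (K3) holds.

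Now let $K$ be simple and let $f\in\omega(Y\otimes Z)$ be nonzero and homogeneous. We find a simple extension of $K$ over which the required $\xi$ exists. After twisting $Z$ by $\overline 1$ we may assume that $f$ is even. The map $K\to K\otimes Y\otimes Z$ given by $f$ is injective, hence so are its tensor powers. So if we view $f$ as a $K$-linear map $K\otimes Y^*\to K\otimes Z$, then $f^{\otimes r}\neq 0$ for all $r$.

The annihilator of $f^{\otimes r}$ in $k[S_r]$ is a two-sided ideal. A partition of $ab$ has a row of length $\geq a$ or a column of length $\geq b$. So $\Sym^a(f)=0$ and $\Lambda^b(f)=0$ would imply $f^{\otimes ab}=0$. Therefore all symmetric powers or all exterior powers of $f$ are nonzero. Twisting both $Y$ and $Z$ by $\overline 1$ interchanges the two cases, and we assume the first. It says that $f$ is not nilpotent as an element of the algebra $K\otimes\Sym(Y)\otimes\Sym(Z)$. Invert $f$ and take a simple quotient $K_1$. The maps $Y\to K_1$ and $Z\to K_1$ are elements $\xi\in\Gamma(K_1\otimes Y^*)$ and $\zeta\in\Gamma(K_1\otimes Z^*)$ with $\langle\xi\otimes\zeta,f\rangle$ invertible. Hence $\langle \xi,f\rangle\neq0$, and this persists in all simple extensions of $K_1$.

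By transfinite induction we treat all triples $(Y,Z,f)$ over $K$ in one simple extension. Repeat this countably many times and take the union. QED

\bigskip
From now on $K$ is any large algebra.

\pp
{\bf Lemma 2}. {\it $\omega$ is exact on ind-objects, and $\Gamma$ is exact on $K$-modules.}

\pp
{\it Proof}. The first claim follows from (K1) by passing to filtered colimits. For a $K$-module $M$ the unit and the action give maps $\Gamma(M)\to\omega(M)\to\Gamma(M)$. They are natural in $M$ and compose to the identity. A retract of an exact functor is exact. QED

\bigskip
We use this as follows. If an ideal $J\subset K\otimes\Sym(X)$ is generated by homogeneous elements $f_i\in\omega(\Sym X)$, then $\Gamma(Z\otimes J)=\sum_i f_i\cdot\omega(Z\otimes\Sym X)$ for every ind-object $Z$.

\head{Polynomial rings}
For $X\in T$ consider the graded supercommutative $F$-algebra
$$R=R(X)=\omega(\Sym X)\ ,\qquad R_0=F\ .$$
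Homogeneous elements of $R_+$ are called {\it independent} if their classes in $R_+/R_+^2$ are linearly independent over $F$. Let
$$d:\Sym(X)\to X\otimes\Sym(X)$$
be the universal derivation. In degree $n$ its composite with multiplication is $n\cdot id$. Each homogeneous $\xi\in\omega(X^*)$ gives a superderivation $\partial_\xi f=\langle\xi,df\rangle$ of $R$ of degree $-1$. By (K4), an element of positive degree killed by all $\partial_\xi$ is zero. The next lemma is therefore the super version of [ESS], theorem 1.2, and we adapt the proof given there.

\pp
{\bf Lemma 3}. {\it $R$ is the free supercommutative $F$-algebra on any maximal independent family.}

\pp
{\it Proof}. The family generates $R$. Suppose $f\neq 0$ is a homogeneous relation of least degree $n$. Then $f$ has no linear terms, so the largest degree $e$ of a variable in $f$ is less than $n$. Write $f=\sum_\alpha c_\alpha t^\alpha$, where the $t_i$ are the variables of degree $e$ and the $c_\alpha$ are polynomials in variables of smaller degree. Let $f_m$ be the part with the largest value $m=|\alpha|$.

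There are no relations below degree $n$. So each $\partial=\partial_\xi$ lifts to the free algebra on the variables of degree $\leq e$. The lift maps every variable to a polynomial in variables of degree $<e$, and it kills $f$.

The terms of degree $m$ in the $t_i$ give $\partial c_\alpha=0$ for $|\alpha|=m$ and all $\partial$. So these $c_\alpha$ lie in $F$, whence $n=me$ and $m\geq2$. Write $\partial f_m/\partial t_i=\sum_\beta a_{i\beta}t^\beta$ with $a_{i\beta}\in F$; here and below partial derivatives are taken from the left. The terms of degree $m-1$ give
$$\partial\Bigl(c_\beta+\sum_i a_{i\beta}t_i\Bigr)=0\qquad(|\beta|=m-1)$$
for all $\partial$. The element in brackets has degree $e>0$, so it vanishes in $R$. Since $c_\beta\in R_+^2$, all $a_{i\beta}$ are zero. Then $f_m=0$, a contradiction. QED

\pp
{\bf Corollary 1}. {\it The $R$-module $\omega(Z\otimes\Sym X)$ is graded free for $Z\in T$, and flat for every ind-object $Z$.}

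\pp
{\it Proof}. Apply lemma 3 to the bigraded algebra $R(X\oplus Z)$. Its part of degree $0$ in $Z$ is $R$. Its part of degree $1$ in $Z$ is the module in question, which is therefore free on the generators of degree $1$ in $Z$. For ind-objects pass to a filtered colimit. QED

\head{Differentials}
We first need a fact from commutative algebra.

\pp
{\bf Lemma 4}. {\it Let $S$ be a free supercommutative algebra on $r$ variables over a field, and let $C$ be a flat supercommutative $S$-algebra. Let $h=(h_0,\dots,h_r)$ be even elements of $C$ whose Koszul cohomology $H^i(h;C)$ vanishes for $i\leq r$. Then for every ideal $\jj\subset S$ generated by homogeneous elements, no nonzero element of $C/\jj C$ is killed by all $h_\nu$.}

\pp
{\it Proof}. For an $S$-module $M$ put $H^i(M)=H^i(h;C\otimes_SM)$. By flatness a short exact sequence of $S$-modules gives a long exact sequence. For an odd variable $\theta$ we have, up to a parity shift, an exact sequence
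$$0\to S/\theta\to S\to S/\theta\to 0\ .$$
So $H^0(S/\theta)=0$, and $H^{i-1}(S/\theta)$ surjects onto $H^i(S/\theta)$ for $1\leq i\leq r$. Hence $H^i(S/\theta)=0$ for $i\leq r$. Repeating this, we get the same vanishing for the quotient $\overline S$ of $S$ by all odd variables.

A finitely generated $\overline S$-module $M$ has a projective resolution of length $\leq r$. Hence $H^0(M)=0$. Finally $S/\jj$ has a finite filtration whose quotients are such modules. QED

\bigskip
Let $K'$ be a second copy of $K$. A prime denotes the copy over $K'$ of something defined over $K$. Put
$$C=\Gamma(K\otimes K'\otimes\Sym X)\ ,\qquad \Omega=\Gamma(K\otimes K'\otimes X\otimes\Sym X)\ .$$
Then $C$ is a graded algebra over both $R$ and $R'$, and $d$ induces a derivation $C\to\Omega$. The following lemma is the key to the descent. It says that differentials of independent elements over $K$ stay linearly independent modulo finitely many equations over $K'$.

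\pp
{\bf Lemma 5}. {\it Let $t_1,\dots,t_s\in R$ be independent, and let $\jj'\subset R'$ be an ideal generated by finitely many homogeneous elements. If $m_1,\dots,m_s\in C$ satisfy
$$\sum_i dt_i\cdot m_i\ \in\ \jj'\,\Omega\ ,$$
then $m_i\in\jj'C$ for all $i$.}

\pp
{\it Proof}. By lemma 3 the generators of $\jj'$ lie in a subalgebra $S'\subset R'$ generated by finitely many independent elements, say $r$ of them. Let $U$ be a super vector space with basis $u_{j\nu}$ for $1\leq j\leq s$ and $0\leq\nu\leq r$, where $u_{j\nu}$ has the parity of $t_j$. Put
$$\tilde X=X\oplus(U\otimes X)\ ,\qquad \tilde C=\Gamma(K\otimes K'\otimes\Sym\tilde X)\ .$$
Corollary 1, applied with $Z=K'$ and with $Z=K$, shows that $\tilde C$ is flat over $R(\tilde X)$ and over $R'(\tilde X)$. The latter ring is free over $S'$.

Identifying $X$ with the summand $u_{j\nu}\otimes X$ gives a map $\Omega\to\tilde C$ of right $C$-modules. Let $\eta^\nu_{ji}\in R(\tilde X)$ be the image of $dt_i$. Our hypothesis yields
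$$\sum_i\eta^\nu_{ji}\,m_i\ \in\ \jj'\tilde C\qquad\text{for all }j,\nu\ .\eqno(1)$$

The elements $\eta^\nu_{ji}$ are independent in $R(\tilde X)$. Indeed, different pairs $(j,\nu)$ give different multidegrees. For fixed $(j,\nu)$ take the superderivation which maps $u_{j\nu}\otimes X$ back to $X$ and kills the other summands of $\tilde X$. It preserves $R(\tilde X)_+^2$ and sends $\eta^\nu_{ji}$ to $\pm\deg(t_i)\,t_i$. The $t_i$ remain independent in $R(\tilde X)$, since $R$ is a retract of this algebra.

So the $\eta^\nu$ are $r+1$ generic square supermatrices in disjoint sets of variables. Let $h_\nu$ be the product of the determinants of the two even diagonal blocks of $\eta^\nu$. After inverting $h_\nu$ the matrix $\eta^\nu$ is invertible modulo the nilpotent ideal of its odd entries, and hence invertible. Replace $h_\nu$ by a power, so that $h_\nu\cdot id$ is a left multiple of $\eta^\nu$ over $R(\tilde X)$. Then (1) gives
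$$h_\nu m_i\in\jj'\tilde C\qquad\text{for all }\nu,i\ .$$

The $h_\nu$ are nonconstant polynomials over $F$ in disjoint sets of even variables. So they form a regular sequence in $R(\tilde X)$, and by flatness $H^i(h;\tilde C)=0$ for $i\leq r$. Lemma 4, applied to the flat $S'$-algebra $\tilde C$, gives $m_i\in\jj'\tilde C$. Now take the part of degree zero in $U\otimes X$. QED

\head{Descent}
The ideal $\n$ is constructed degree by degree. Put $\n^{(0)}=0$ and
$$P_n=\bigl(\Sym^n(X)/\n^{(n-1)}_n\bigr)_{alg}\ .$$
Let $\n^{(n)}$ be the ideal generated by $\n^{(n-1)}$ and the preimage of $P_n$ in $\Sym^n(X)$. Algebraic objects are stable under extensions, so
$$\bigl(\Sym^e(X)/\n^{(n)}_e\bigr)_{alg}=0\qquad\text{for }1\leq e\leq n\ .\eqno(2)$$
Any graded ideal with the property defining $\n$ contains all $\n^{(n)}$, by induction. Hence $\n=\bigcup_n\n^{(n)}$, and $P_n$ is the part of degree $n$ of $P=\n/\m\n$.

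\bigskip
By (K2) any homogeneous basis of $\omega(P_n)$ is a basis of the $K$-module $K\otimes P_n$, and by (K1) it lifts to $\omega(\n_n)\subset R_n$. The lifts of degree $\leq n$ generate the ideal $K\otimes\n^{(n)}$. Two lifts of the same element differ by an element of $R_+^2$. So there is a natural map $\omega(P)\to R_+/R_+^2$.

\pp
{\bf Proposition 1}. {\it The map $\omega(P)\to R_+/R_+^2$ is injective.}

\pp
{\it Proof}. We use induction on the degree $n$. Let $p_1,\dots,p_c$ be lifts of homogeneous bases of $\omega(P_1),\dots,\omega(P_{n-1})$. They are independent, and by lemma 2 they generate the ideal $(p)=\omega(\n^{(n-1)})$ of $R$. Choose homogeneous lifts $u_1,\dots,u_a,v_1,\dots,v_b$ of a basis of $\omega(P_n)$, such that the $u_\alpha$ are independent and the $v_l$ lie in $R_+^2$. Suppose $b>0$.

Complete the $p_j$ and $u_\alpha$ to a system of free generators of $R$. After changing $v_l$ by an element of $(p)$ we have
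$$v_l=\varphi_l(t_1,\dots,t_s)\ ,$$
where the $t_i$ are free generators of degree $<n$ different from the $p_j$. The polynomials $\varphi_l$ are nonzero. Their partial derivatives $\varphi_{li}=\partial\varphi_l/\partial t_i$ are homogeneous, of degrees between $1$ and $n-1$, and they are not all zero. Let $\jj\subset R_+$ be the ideal generated by the $p_j$ and the $\varphi_{li}$.

\pp
{\it Comparison of the two copies}. We claim that $\jj\subset\jj'C$. For the $p_j$ this is clear, since the $p_j$ and the $p_j'$ both generate $\Gamma(K\otimes K'\otimes\n^{(n-1)})$.

The module $\Gamma(K\otimes K'\otimes P_n)$ over $C_0=\Gamma(K\otimes K')$ has the two bases $(u,v)$ and $(u',v')$. Therefore
$$v_l'=\sum_\alpha u_\alpha c_{\alpha l}+\sum_m v_m e_{ml}+\sum_j p_jg_{jl}$$
with $c_{\alpha l},e_{ml}\in C_0$ and $g_{jl}\in C$. Apply $d$ and reduce modulo $\jj'\Omega$. The left side gives $\sum_i dt_i'\cdot\varphi'_{li}\equiv0$, and the terms $p_j\,dg_{jl}$ vanish as well. Hence
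$$\sum_\alpha du_\alpha\cdot c_{\alpha l}+\sum_i dt_i\cdot\Bigl(\sum_m\varphi_{mi}e_{ml}\Bigr)+\sum_j dp_j\cdot g_{jl}\ \in\ \jj'\Omega\ .$$
The elements $u_\alpha,t_i,p_j$ are independent. By lemma 5 all the coefficients lie in $\jj'C$. This ideal is zero in degree zero, so $c_{\alpha l}=0$.

Thus $v'\equiv v\,e$ modulo $(p)C$, where $e=(e_{ml})$. Interchanging $K$ and $K'$ gives $v\equiv v'e'$ for a matrix $e'$ over $C_0$. Since $v$ is part of a basis, $ee'=1$. From $\sum_m\varphi_{mi}e_{ml}\in\jj'C$ for all $l$ we now get $\varphi_{mi}\in\jj'C$. This proves the claim. By symmetry $\jj'\subset\jj C$.

\pp
{\it The ideal descends}. Let $J\subset K\otimes\Sym(X)$ be the ideal generated by $\jj$, and let $I$ be the kernel of
$$\Sym(X)\longrightarrow\bigl(K\otimes\Sym X\bigr)/J\ .$$
This is a graded ideal of $\Sym(X)$ containing $\n^{(n-1)}$, and $K\otimes I\subset J$. Tensor the displayed map with $K'$. The kernel becomes $K'\otimes I$, and it contains $\jj'$ because $\jj'\subset\jj C$. So $J'\subset K'\otimes I$. Dropping the primes we obtain
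$$J=K\otimes I\ .$$

\noindent
{\it The contradiction}. Let $e_0$ be the least degree of a nonzero $\varphi_{li}$, and put $W=(I/\n^{(n-1)})_{e_0}$. A nonzero polynomial in the $t_i$ does not lie in $(p)$, so $W\neq0$. The $K$-module $K\otimes W$ is generated by the finitely many $\varphi_{li}$ of degree $e_0$. So it is a quotient of some $K\otimes k^{p|q}$, and any Schur functor which annihilates $k^{p|q}$ annihilates $W$. Thus $W$ is a nonzero algebraic subobject of $\Sym^{e_0}(X)/\n^{(n-1)}_{e_0}$ with $1\leq e_0\leq n-1$. This contradicts (2). QED

\head{Separation of variables}
{\it Proof of theorem 3}. For rational $w\geq0$ put
$$\mathcal F^w=\sum\n^{(j_1)}\cdots\n^{(j_r)}\ ,\qquad\text{summed over }\ \frac1{j_1}+\cdots+\frac1{j_r}\geq w\ ,$$
where the empty product is $\Sym(X)$. This is a decreasing multiplicative filtration. In degree $n$ only terms with $r\leq n$ and $j_i\leq n$ matter, so it is finite in each degree. Put $\gr^w=\mathcal F^w/\bigcup_{w'>w}\mathcal F^{w'}$. Then $\gr^0=\Sym(X)/\n$. Since $\n^{(j-1)}$ lies strictly deeper than $\mathcal F^{1/j}$, there are natural maps $P_j\to\gr^{1/j}$. So we get a homomorphism of algebras
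$$\mu:\ \Sym(P)\otimes\bigl(\Sym(X)/\n\bigr)\longrightarrow\gr\Sym(X)\ .$$

Let $S\subset R$ be generated by lifts $p_i$ of homogeneous bases of all the $\omega(P_n)$. By proposition 1 and lemma 3, $S$ is free on the $p_i$ and $R$ is a free $S$-module. Let $Z\in T$. By corollary 1 the module $M=\omega(Z\otimes\Sym X)$ is graded free over $S$.

Give $p_i$ the weight $1/\deg(p_i)$. By lemma 2 we have $\omega(Z\otimes\mathcal F^w)=S_{\geq w}M$, where $S_{\geq w}$ is spanned by the monomials of weight $\geq w$. Likewise $\omega(Z\otimes\Sym(X)/\n)=M/S_+M$. So $\omega(Z\otimes\mu)$ is the natural map $S\otimes_FM/S_+M\to\gr M$, which is bijective by freeness.

The functors $\omega(Z\otimes-)$ are exact. They detect nonzero ind-objects $Y$, as one sees by taking for $Z$ the dual of a nonzero subobject of $Y$ of finite length. Hence $\mu$ is an isomorphism. QED

\bigskip
If $W$ is algebraic and $Y_{alg}=0$, then $(W\otimes Y)_{alg}=0$. Indeed $\Hom(W',W\otimes Y)=\Hom(W^*\otimes W',Y)=0$ for all algebraic $W'$. So the algebraic part of the source of $\mu$ is $\Sym(P)$.

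\pp
{\it Proof of theorem 2}. If $T$ is semisimple, lift $\n/\m\n$ to a graded subobject $P\subset\n$, and choose a graded complement $N$ of $\n$ in $\Sym(X)$. The multiplication map $\Sym(P)\otimes N\to\Sym(X)$ is filtered, with associated graded map $\mu$. So it is an isomorphism. We have $N_{alg}=1$ by (2), and the last assertion follows from the preceding remark. QED

\bigskip
By theorem 1 the objects $P_1,\dots,P_n$ then generate a category $Rep_k({\bf G}_n,\varepsilon)$ with ${\bf G}_n$ reductive. Hence
$$\Hom(1,\Sym X)=\bigcup_n\ \Sym(P_1\oplus\cdots\oplus P_n)^{{\bf G}_n}\ .$$

\pp
{\bf Corollary 2}. {\it For semisimple $T$, the ring $\Hom(1,\Sym X)$ is a graded polynomial ring for every $X$ if and only if all algebraic objects of $T$ are trivial.}

\pp
{\it Proof}. If they are trivial, this ring is $\Sym(P)$. Otherwise let $W\neq1$ be simple and algebraic, and take $X=(W\oplus W^*)\otimes k^m$. There are no invariants of degree one, so the $m^2$ coevaluations are part of a minimal system of generators. For large $m$ they satisfy a relation, because a Schur functor annihilates $W$. QED

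\pp
{\bf Corollary 3}. {\it Let $T$ be any tensor category in which every algebraic object is annihilated by an exterior power. Then $\Hom(1,\Sym X)$ is an integral domain for every $X$.}

\pp
{\it Proof}. By theorem 3 its associated graded ring embeds into $\Hom(1,\Sym P)\subset\omega(\Sym P)$. The hypothesis forces $q=0$ in (K2), so the last ring is an ordinary polynomial ring over $F$. QED

\head{Tensor functors}
Proposition 1 holds for every large algebra. As a consequence, no tensor functor can make the generators $P$ decomposable. Write $P_X$ to indicate the dependence on $X$.

\pp
{\bf Corollary 4}. {\it An exact tensor functor $\Phi:T\to T_1$ induces a monomorphism $\Phi(P_X)\to P_{\Phi X}$. If $T$ and $T_1$ are semisimple with only trivial algebraic objects, then $\Hom(1,\Sym\Phi X)$ is a polynomial ring over $\Hom(1,\Sym X)$.}

\pp
{\it Proof}. $\Phi$ commutes with Schur functors, so it preserves algebraic objects. By induction on the degree it maps the ideal $\n$ of $X$ into that of $\Phi X$. This defines the map.

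Let $K_1$ be a large algebra for $T_1$, with functor $\omega_1$. Let $K$ be its image under the right adjoint of $\Phi$ on ind-objects. Then $K$ is an algebra and $\omega(Y)=\omega_1(\Phi Y)$ for $Y\in T$, compatibly with products. Conditions (K1)--(K4) can be expressed through $\omega$ and its products, so $K$ is large. By proposition 1 the composite
$$\omega_1(\Phi P_X)\to\omega_1(P_{\Phi X})\to R_+/R_+^2$$
is injective. The kernel of $\Phi(P_X)\to P_{\Phi X}$ is thus degreewise algebraic and killed by $\omega_1$, so it is zero. The last claim follows from theorem 2. QED

\head{Remarks on examples}
In some cases the polynomial rings of corollary 2 are familiar. For the permutation object of $Rep(S_t)$ one gets the symmetric functions, and $P$ is spanned by the power sums. For the adjoint object of $Rep(GL_t)$ the generators are the traces of powers [E]. For the Schwartz space of the line in the Delannoy category [HS1] one gets the quasi-symmetric functions, which were shown to be a polynomial ring in [MR].

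\pp
{\it Semisimplicity is needed in theorem 2}. Let $E$ be the standard object of $Rep(GL_t)$ with $t\notin\mathbf Z$. Let $T$ be the category of representations of the affine group $E\rtimes GL(E)$ inside $Rep(GL_t)$. Its algebraic objects are trivial. Let $X$ be the object of linear forms in $(\ell_i,y_i)\in1\oplus E$, for $i=1,2,3$, and $z\in E^*$, where the translation by $a$ acts by $y_i\mapsto y_i+\ell_ia$. Put $q_i=z(y_i)$.

The invariants of degree at most two are polynomials in the $\ell_i$. So the $\ell_i$ and the invariants $m_{ij}=\ell_iq_j-\ell_jq_i$ with $i<j$ belong to a minimal system of generators. They satisfy
$$\ell_1m_{23}-\ell_2m_{13}+\ell_3m_{12}=0\ .$$
Here the $q_i$ are invariant modulo $\n^{(1)}$ and occur in $P_2$, as theorem 3 allows, but they do not lift to invariants.

\head{Compact groups}
In the representation category of a compact group $G$ all objects are algebraic, and theorem 2 is empty. But it suggests that relations of small degree should come from representations of small dimension. Using positivity this can be shown with an explicit bound. The hypothesis is that of quasirandomness in the sense of Gowers [G].

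\bigskip
Let $Y_1,\dots,Y_n$ be finite dimensional unitary representations, and put $Y_B=\bigotimes_{i\in B}Y_i$. For a set partition $\pi$ of $\{1,\dots,n\}$ let $I_\pi=\bigotimes_{B\in\pi}Y_B^G$. Let $Q_B\subset Y_B^G$ be the orthogonal complement of the products of invariants on smaller sets, and put $Q_\pi=\bigotimes_{B\in\pi}Q_B$. By induction the $Q_\pi$ span $(Y_1\otimes\cdots\otimes Y_n)^G$. Moreover $Q_\pi\perp I_\rho$ if $\rho$ is a proper refinement of $\pi$. Let $b_n$ be the number of set partitions of $\{1,\dots,n\}$.

\pp
{\bf Theorem 4}. {\it If all nontrivial irreducible representations of $G$ have dimension at least $b_n$, then $(Y_1\otimes\cdots\otimes Y_n)^G=\bigoplus_\pi Q_\pi$.}

\pp
{\it Proof}. Let $e_\pi$ be the orthogonal projection onto $I_\pi$. For $\pi\neq\sigma$ let $\rho$ be their coarsest common refinement. We claim $\|e_\pi e_\sigma-e_\rho\|\leq1/b_n$.

The three projections are averages over subgroups of $G^\rho$. So we may check the claim on an irreducible representation $\bigotimes_{A\in\rho}W_A$ of $G^\rho$. On the trivial one the difference is zero. Otherwise $e_\rho=0$, and some $W=W_A$ is nontrivial, where $A=B\cap B'$ with $B\in\pi$ and $B'\in\sigma$. Let $U$ and $U'$ be the products of the other factors belonging to $B$ and to $B'$. They have no factor in common.

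Vectors in the image of $e_\pi$ are invariant in the factors $W\otimes U$. So they involve only the $W^*$-isotypic part of $U$, and they are divisible by the invariant unit vector $c\in W\otimes W^*$. The same holds for $e_\sigma$ and $U'$. In $W\otimes W^*\otimes W^*$ one has
$$\langle c_{12}\otimes x,\ c_{13}\otimes y\rangle=\langle x,y\rangle/\dim W\ .$$
This identity persists after tensoring with multiplicity spaces, and the claim follows.

Now let $x_\pi\in Q_\pi$. At least one of $x_\pi,x_\sigma$ is orthogonal to $I_\rho$. Hence $|\langle x_\pi,x_\sigma\rangle|\leq\|x_\pi\|\,\|x_\sigma\|/b_n$, and therefore
$$\Bigl\|\sum_\pi x_\pi\Bigr\|^2\ \geq\ \Bigl(1-\frac{b_n-1}{b_n}\Bigr)\sum_\pi\|x_\pi\|^2\ .\qquad\text{QED}$$

\head{The partition structure}
Let $T$ be semisimple again and let $Y_1,\dots,Y_n\in T$. For $X=Y_1\oplus\cdots\oplus Y_n$ the ideal $\n$ is multigraded by its construction. So $P$ and $N$ in theorem 2 can be chosen multigraded. For $\emptyset\neq B\subset\{1,\dots,n\}$ let $Q(Y_B)\subset(Y_B)_{alg}$ be the part of $P$ whose multidegree is the indicator function of $B$. Up to isomorphism it depends only on the $Y_i$ with $i\in B$. The part of multidegree $(1,\dots,1)$ in the equality $\Sym(X)_{alg}=\Sym(P)$ is the following statement.

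\pp
{\bf Theorem 5}. {\it In every semisimple tensor category over $k$, multiplication is an isomorphism
$$\bigoplus_\pi\ \bigotimes_{B\in\pi}Q(Y_B)\ \cong\ (Y_1\otimes\cdots\otimes Y_n)_{alg}\ ,$$
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.}

\bigskip
Suppose $T$ is generated by a self dual object $V$, and let $Q_j$ be the object $Q$ attached to $j$ copies of $V$. By theorem 1 the objects $Q_1,\dots,Q_{a+b}$ are representations of a reductive supergroup ${\bf G}$, and
$$\Hom(V^{\otimes a},V^{\otimes b})\ \cong\ \Bigl(\ \bigoplus_\pi\ \bigotimes_{B\in\pi}Q_{|B|}\Bigr)^{\bf G}\ ,$$
with $\pi$ running over the set partitions of $a+b$ points. For $Rep(O_t)$ only $Q_2=1$ is nonzero, and these are the Brauer diagrams. For $Rep(S_t)$ all $Q_j=1$, and these are the partition diagrams. Theorem 5 says that the morphisms of every semisimple tensor category have this form. M\"obius inversion on the lattice of set partitions gives

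\pp
{\bf Corollary 5}. {\it In the Grothendieck ring of a semisimple tensor category the cumulant
$$\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\ \prod_{B\in\pi}\bigl[(Y_B)_{alg}\bigr]$$
is the class of an object. In particular, if all algebraic objects are trivial, then all cumulants of the numbers $\dim\Hom(1,Y_B)$ are nonnegative.}

\bigskip
For example, let $a_n=\dim\Hom(1,V^{\otimes n})$ with $a_1=0$. Then
$$a_4\geq3a_2^2\ ,\qquad a_5\geq10\,a_2a_3\ ,\qquad a_6\geq15\,a_2a_4+10\,a_3^2-30\,a_2^3\ ,\quad\dots$$
unless $V$ generates a category which contains $Rep_k({\bf G},\varepsilon)\neq Vec_k$ for some reductive supergroup. So a single violated inequality produces a supergroup.

\bigskip
These results determine the products of invariants completely, but they are not a classification. We do not know which sequences $Q_j$, and which contraction maps between them, occur in semisimple tensor categories. Nor do we know whether theorem 5 holds in positive characteristic, where the proofs of lemma 1 and lemma 3 break down.

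\head{References}
[AH] Ananyan T.-Hochster M., Small subalgebras of polynomial rings and Stillman's conjecture, J. Amer. Math. Soc. 33 (2020)

\pp
[D] Deligne P., Cat\'egories tensorielles, Moscow Math. J. 2 (2002), 227--248

\pp
[D1] Deligne P., Cat\'egories tannakiennes, in The Grothendieck Festschrift, vol. II, Birkh\"auser (1990)

\pp
[D2] Deligne P., La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res. (2007)

\pp
[E] Etingof P., Representation theory in complex rank, II, arXiv:1407.0373

\pp
[ESS] Erman D.-Sam S.V.-Snowden A., Big polynomial rings and Stillman's conjecture, Invent. Math. 218 (2019), arXiv:1801.09852

\pp
[G] Gowers W.T., Quasirandom groups, Combin. Probab. Comput. 17 (2008)

\pp
[HS1] Harman N.-Snowden A., Oligomorphic groups and tensor categories, arXiv:2204.04526

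\pp
[HS2] Harman N.-Snowden A., Discrete pre-Tannakian categories, arXiv:2304.05375

\pp
[KP] Kazhdan D.-Polishchuk A., Almost invariant subspaces and operators, preprint (2021)

\pp
[Kn] Knop F., Tensor envelopes of regular categories, Adv. Math. 214 (2007)

\pp
[Ko] Kostant B., Lie group representations on polynomial rings, Amer. J. Math. 85 (1963)

\pp
[MR] Malvenuto C.-Reutenauer C., Duality between quasi-symmetric functions and the Solomon descent algebra, J. Algebra 177 (1995)

\pp
[Sc] Schmidt W.M., The density of integer points on homogeneous varieties, Acta Math. 154 (1985)

\pp
[Sn] Snowden A., Some fast-growing tensor categories, arXiv:2305.18230

\pp
[W] Weissauer R., Semisimple algebraic tensor categories, arXiv preprint (2009)

\end{document}
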